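\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{clm}{Claim}[section]

\begin{document}
\title{The Exact Minimum Number of Graph-Saturating Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\large\bf Abstract}
Let $f_H(n,m)$ be the least number of $H$-saturating non-edges in an $H$-free graph with $n$ vertices and $m$ edges. Suppose that $\chi(H)\ge4$ and that deleting two edges of $H$ lowers its chromatic number by two. For large $n$ we determine $f_H(n,m)$ exactly for every $m\le\operatorname{ex}(n,H)-Cn^{3/2}$, and we show that the exponent $3/2$ is best possible for our formula. The case $m=\operatorname{ex}(n,K_{\chi(H)-1})+1$ solves a problem of He, Ma, Ma and Ye. Even for $H=K_4$, the case of Erd\H os and Tuza, this value was known only up to $O(n)$. For the remaining graphs in the quadratic case of a theorem of Chen and He, we prove an asymptotic formula with a power-saving error term.

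\medskip
\noindent\textbf{Keywords:} Saturating edge; Tur\'an number; doubly edge-$r$-critical graph; stability

\noindent\textbf{AMS Classification:} 05C35\ \ 05C15

\section{Introduction}

Tur\'an's theorem says that the balanced complete $r$-partite graph $T_r(n)$ is the largest $K_{r+1}$-free graph on $n$ vertices, and it is natural to ask what additional edges force. Write $t_r(n)=e(T_r(n))$ and $\bar t_r(n)=\binom n2-t_r(n)$. A non-edge $e$ of an $H$-free graph $G$ is \emph{$H$-saturating} if $H\subseteq G+e$. Let $f_H(G)$ count these pairs, and let $f_H(n,m)$ be the minimum of $f_H(G)$ over $H$-free graphs with $n$ vertices and $m$ edges. The graph $H$ is \emph{doubly edge-$r$-critical} if $\chi(H-e)>r$ for every edge $e$, while $\chi(H-e_1-e_2)=r$ for some edges $e_1,e_2$. If two such edges are disjoint, they form an \emph{$r$-critical matching}. Throughout, $r\ge2$.

Erd\H os and Tuza \cite{E} conjectured that $f_{K_4}(n,t_2(n)+1)\sim n^2/16$. Balogh and Liu \cite{BL} showed that the value is $2n^2/33+O(n)$. He, Ma, Ma and Ye \cite{HMMY} found $f_{K_{r+2}}(n,t_r(n)+1)$ up to $O(n)$, and Wang, Yang and Zheng \cite{WYZ} found $f_{K_{r+2}}(n,m)$ up to $O(n)$ for all $m$. He et al.\ also asked for $f_H(n,t_r(n)+1)$ for every doubly edge-$r$-critical $H$ with $\chi(H)=r+2$. Chen and He \cite{CH} proved that this quantity is $\Theta(n^2)$ for every doubly edge-$r$-critical $H$ with an $r$-critical matching. (They write $t_r(n)$ as the Tur\'an number of an edge-critical graph of chromatic number $r+1$, which is the same for large $n$ by \cite{S}.) They also announce a sequel that determines the leading coefficient. We have not seen it, and we claim no priority for leading coefficients.

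We determine the exact value, for almost the whole range of $m$. With $a,s$ ranging over nonnegative integers, define
\[
g_r(n,m)=\min\left\{\binom a2+\bar t_r(s):\ a+s\le n,\ \ t_r(n-a)+as\ge m\right\}.
\]
The graphs in the next theorem include $K_{r+2}$. They satisfy $\operatorname{ex}(n,H)=t_{r+1}(n)$ for large $n$ by \cite{S}.

\begin{theorem}\label{main}
Let $H$ be doubly edge-$r$-critical with $\chi(H)=r+2$. There are $C,\delta>0$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}[label=(\roman*)]
\item $f_H(n,m)=g_r(n,m)$ for every $0\le m\le t_{r+1}(n)-Cn^{3/2}$.
\item $g_r(n,m)-Cn\le f_H(n,m)\le g_r(n,m)$ for every $0\le m\le t_{r+1}(n)$.
\item $f_H(n,m)\le g_r(n,m)-\delta n$ for some $m\le t_{r+1}(n)-\delta n^{3/2}$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor}
Let $H$ be as above and let $\omega=\gcd(r-1,2)$. For all sufficiently large $n$,
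\begin{align*}
f_H(n,t_r(n)+1)&=\min\left\{\binom a2+\bar t_r(s):\ (r-1)a+2rs>2(r-1)n\right\}\\
&=\frac{2(r-1)^2n^2-(r-1)(2r^2+r-1-2\omega)n}{4r^3+(r-1)^2}+O(1).
\end{align*}
\end{cor}

For $r=2$ this is $(2n^2-7n)/33+O(1)$. For cliques, the lower and upper bounds of \cite{HMMY} are the last expression with $\omega$ replaced by $0$ and by $r-1$. Thus neither is tight when $r\ge4$.

The quadratic case of \cite{CH} also contains graphs with $\chi(H)=r+1$. For a doubly edge-$r$-critical graph $H$ with an $r$-critical matching, consider the following properties.
\begin{itemize}
\item[(S)] For some $r$-critical matching $\{e_1,e_2\}$ and some proper $r$-coloring of $H-e_1-e_2$, the edges $e_1,e_2$ lie inside the same color class.
\item[(D)] For some such matching and coloring, they lie inside two different classes.
\item[(A)] For every vertex $v$ we have $\chi(H-v)>r$, and $v$ is adjacent to both ends of every edge $e$ of $H-v$ with $\chi(H-v-e)\le r$.
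\end{itemize}
At least one of (S) and (D) holds. Property (S) excludes (A), as we see by taking $v\in e_1$ and $e=e_2$. If (A) fails, deleting an independent set of at most two vertices makes $H$ $r$-colorable, so $\chi(H)=r+2$ implies (A). Put
\[
c_H=\begin{cases}
1/(2r)&\text{if (S) and (D) hold},\\
1/(2r^2)&\text{if (S) holds and (D) fails},\\
(r-1)^2/(2r^3)&\text{if (A) holds},\\
(r-1)/(2r^2)&\text{if (S) and (A) fail}.
\end{cases}
\]

\begin{theorem}\label{low}
Let $H$ be doubly edge-$r$-critical with an $r$-critical matching, $\chi(H)=r+1$ and $h$ vertices. Then
\[
c_Hn^2-O(n^{2-1/(2h)})\le f_H(n,t_r(n)+1)\le c_Hn^2+O(n).
\]
\end{theorem}

The construction behind $g_r$ and the use of clique packings are due to Balogh and Liu \cite{BL}. The switching step in Lemma \ref{stab} is from \cite{HMMY}, and the resulting one-variable optimization appears in \cite{WYZ}. We add a stability version of that argument and its transfer to general $H$. We then remove the error term by an exchange argument, within Simonovits's stability method \cite{S}.

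\section{Some useful lemmas}

Put $p=r+1$, $\rho=1-1/r$ and $h=v(H)$. Let $K_s(h)$ be the complete $s$-partite graph with classes of size $h$, and let $\vee$ denote the join. Asymptotic notation refers to a sequence with $n\to\infty$, and we pass to subsequences freely. We use
\begin{equation}\label{tur}
t_r(n)=\frac{\rho n^2}2-\frac{j(r-j)}{2r},\qquad j=n\bmod r.
\end{equation}
We first recall the theorems of Erd\H os--Stone, Erd\H os--Simonovits and K\H ov\'ari--S\'os--Tur\'an.

\begin{lem}[\cite{ES,S,KST}]\label{classic}
Let $\chi(F)=s+1\ge3$ and let $G$ be an $F$-free graph on $n$ vertices. Then $e(G)\le t_s(n)+o(n^2)$. If $e(G)\ge t_s(n)-o(n^2)$, then $G$ differs from a copy of $T_s(n)$ in $o(n^2)$ pairs. Also, $\operatorname{ex}(n,K_{h,h})=O(n^{2-1/h})$.
\end{lem}

The next lemma is a consequence of the regularity and embedding lemmas (see \cite{KS}).

\begin{lem}\label{clean}
Let $k\to\infty$, and let $G$ be a graph on $O(k)$ vertices, each carrying one of a bounded number of labels. There are a spanning subgraph $J$ with $e(J)\ge e(G)-o(k^2)$ and a set $P$ of $o(k^2)$ pairs with the following property. Let $Q$ be a clique of $J$ with $1\le|Q|\le p+1$, and let $Z\notin P$ be a set of at most two common neighbors of $Q$ in $J$, with $|Q|+|Z|\ge2$. Then the common neighborhood of $Z$ in $G$ contains a $K_{|Q|}(h)$ in which each vertex of $Q$ is represented by a class of vertices with its label.
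\end{lem}

\begin{proof}
We may assume $v(G)=\Theta(k)$. Fix $0<\varepsilon\ll d\ll1$ and take an $\varepsilon$-regular partition with at least $1/\varepsilon$ clusters, each having a single label. Delete the edges that meet the exceptional set, lie inside a cluster, or lie in a pair that is irregular or has density below $d$. Also delete the edges from a vertex $z$ to a cluster $X$ whenever $|N_G(z)\cap X|<d|X|/2$. This removes $O(dk^2)$ edges and defines $J$.

The clusters meeting $Q$ are pairwise regular and dense. Hence any subsets occupying a $d^2/4$ fraction of each of them span the required $K_{|Q|}(h)$. This settles $|Z|\le1$.

For every two clusters $X,X'$, possibly equal, and every multiset of at most $p+1$ labels, fix one clique $Q$ of $J$ with these labels that has common neighbors in $X$ and in $X'$, if there is one. By regularity, all but $O(\varepsilon)|X||X'|$ pairs in $X\times X'$ have a common $G$-neighborhood occupying a $d^2/4$ fraction of every cluster meeting this $Q$. Put the exceptional pairs into $P$. The conclusion depends on $Q$ only through its labels, so this settles $|Z|=2$. Finally let $d\to0$ slowly.
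\end{proof}

A \emph{template} is a graph $M$ with vertex classes $V_0,\dots,V_r,U_1,\dots,U_r$, obtained from the complete $r$-partite graph with parts $V_l\cup U_l$ $(1\le l\le r)$ by joining $V_0$ to $V_1\cup\dots\cup V_r$. Put $\varphi(M)=\sum_{i=0}^r\binom{|V_i|}2$.

\begin{lem}\label{temp}
For $m\le t_p(n)$, the number $g_r(n,m)$ is the minimum of $\varphi(M)$ over $n$-vertex templates with at least $m$ edges. If $\chi(H)=r+2$, then $f_H(n,m)\le g_r(n,m)$.
\end{lem}

\begin{proof}
With $a=|V_0|$ and $s=\sum_{l\ge1}|V_l|$ we have $e(M)\le t_r(n-a)+as$ and $\varphi(M)\ge\binom a2+\bar t_r(s)$. Balanced sizes give equality in both.

A template is $p$-colorable. A non-edge that is not inside some $V_i$ meets some $U_l$. Adding it keeps the graph $p$-colorable, because a vertex of $U_l$ may take the color of either $V_0$ or $V_l$. Thus $f_H(M)\le\varphi(M)$. Deleting edges from an $H$-free graph creates no saturating pair, so we can reduce the number of edges to $m$.
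\end{proof}

The following lemma deals with graphs that are nearly $r$-partite. Like the proof in \cite{CH}, it uses either an edge or a large star inside a part of a maximum cut.

\begin{lem}\label{near}
Let $H$ be doubly edge-$r$-critical with an $r$-critical matching. Let $G$ be $H$-free with $n$ vertices and more than $t_r(n)$ edges. Suppose that deleting at most $L^2$ edges makes $G$ $r$-partite, where $L\to\infty$ and $L=o(n)$. Then $f_H(G)\ge c_Hn^2-O(Ln)$.
\end{lem}

\begin{proof}
Repeatedly delete a vertex of degree less than $\rho n'-L$, where $n'$ is the current order. Each deletion raises the excess of the edge count over $t_r(n')$ by at least $L-1$, and this excess is at most $L^2$. So $O(L)$ vertices are deleted, and we may assume that $G$ has minimum degree at least $\rho n-L$.

Take a maximum $r$-cut $A_1,\dots,A_r$. At most $L^2$ crossing pairs are missing, and $|A_i|=n/r+O(L)$. Call a vertex \emph{normal} if it lies in at most $L$ missing crossing pairs. At most $2L$ vertices are not normal.

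Suppose first that every vertex has at most $3L$ neighbors in its own part. Then every vertex lies in $O(L)$ missing crossing pairs. Some part, say $A_1$, contains an edge $zz'$. By greedy embedding, (S) makes every pair in $A_1\setminus\{z,z'\}$ saturating, and (D) makes every pair in $A_j\cap N(z)\cap N(z')$ saturating for $j\ge2$. This gives the bound.

Now suppose that $z\in A_1$ has more than $3L$ neighbors in $A_1$, and fix a set $Q$ of $h$ normal ones. The vertex $z$ has at most $n/r+L$ non-neighbors. As the cut is maximum, $z$ therefore has at least $n/(3r)$ neighbors in each other part. Obtain $A_i'$ from $A_i$ by removing $Q\cup\{z\}$, the vertices that are not normal and, for $i\ge2$, the vertices not complete to $Q$. This removes $O(L)$ vertices.

For $w,w'\in A_i'$, we can greedily extend $Q$ to a $K_r(h)$ in $N(z)\setminus\{w,w'\}$ whose classes outside $A_i$ are complete to $w$ and $w'$. In particular $K_1\vee K_r(h)\subseteq G$, so $\chi(H-v)>r$ for all $v$. Choose a vertex $v$ and an edge $e$ of $H-v$ with $\chi(H-v-e)\le r$, minimizing the number $j$ of ends of $e$ adjacent to $v$. The ends of $e$ have equal colors in any $r$-coloring of $H-v-e$. Mapping $v$ to $z$ and $e$ to $ww'$ shows that $ww'$ is saturating whenever $z$ has at least $j$ neighbors in $\{w,w'\}$.

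Up to $O(Ln)$, convexity now gives $f_H(G)\ge\rho^2n^2/(2r)$ in all cases. If (A) fails, then $j\le1$ and we get $n^2/(2r)-n^2/(2r^2)$. If (S) holds, then $j=0$ and we get $n^2/(2r)$.
\end{proof}

For the next two lemmas and Section 3, let $t_r(n)<m\le t_p(n)$ and put
\[
g=g_r(n,m),\quad k=\min\left\{\frac{rn}2-\frac{pm}n,\frac n{2r}\right\},\quad \kappa=\frac kn,\quad q=\frac{r-1}{p},\quad\theta=\frac{qn^2}{2}.
\]
Then $m=rn^2/(2p)-kn/p+O(1)$, with no error term when $k=o(n)$. For $0\le x<1$ define
\[
u(x)=\frac{\kappa-x^2/(2r)}{1-x},\qquad y(x)=x-u(x),\qquad\Psi(x)=qx^2-y(x)_+^2,
\]
where $y_+=\max\{y,0\}$.

\begin{lem}\label{opt}
If $k=o(n)$, then $m-g\ge\theta-O(n)$. If $n=o(k^2)$, $1-x=\Omega(1)$ and
\begin{equation}\label{hyp}
\theta+\bigl(qx^2-(y(x)-o(\kappa))_+^2\bigr)\frac{n^2}{2r}\ge m-g-o(k^2),
\end{equation}
then $x$, $y(x)$ and $u(x)$ are positive and of order $\kappa$, and $\theta+\Psi(x)n^2/(2r)=m-g+o(k^2)$.
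\end{lem}

\begin{proof}
For $0\le\xi<1$, the real numbers $a=(1-\xi)n/p$ and $s=ra+y(\xi)n$ satisfy $n-a-s=u(\xi)n$ and
\begin{equation}\label{ident}
\frac{\rho(n-a)^2}2+as=\frac{rn^2}{2p}-\frac{kn}p
=\frac{a^2}2+\frac{s^2}{2r}+\theta+\bigl(q\xi^2-y(\xi)^2\bigr)\frac{n^2}{2r}.
\end{equation}
Suppose that $1-\xi=\Omega(1)$, $y(\xi)\ge0$ and $u(\xi)n\to\infty$. Changing $a$ and $s$ by $O(1)$ gives a feasible integer pair, so
\begin{equation}\label{upper}
m-g\ge\theta+\Psi(\xi)\frac{n^2}{2r}-O(n).
\end{equation}

Let $\kappa\to0$. If $k=O(1)$, then $g\le\bar t_p(n)$ gives the first assertion. If $k\to\infty$, it follows from \eqref{upper} with $\xi=p\kappa/2$, where $\Psi(\xi)=(r-1)\kappa^2/2+O(\kappa^3)$.

Now assume also the hypotheses of the second assertion. Since $\kappa\le1/(2r)$, we have $u(x)\le\kappa(1+x)\le2\kappa$. Thus $(x-3\kappa)_+^2\le qx^2$, and so $x=O(\kappa)$. It follows that $u(x)=\kappa+O(\kappa^2)$ and $\Psi(x)=qx^2-(x-\kappa)_+^2+O(\kappa^3)$. The main term has its unique maximum at $p\kappa/2$. Comparing \eqref{hyp} with \eqref{upper} gives $x=(p/2+o(1))\kappa$ and the stated equality.

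Otherwise we may assume that $\kappa\to\kappa_0>0$ and $x\to x_0<1$, and work with the functions for $\kappa_0$. Here
\[
y(\xi)=\xi-\frac{1+\xi}{2r}+\frac{1/(2r)-\kappa_0}{1-\xi}
\]
is increasing and has a zero $\xi_1\in(0,1)$. We have $\Psi(\xi)=q\xi^2$ on $[0,\xi_1]$ and $\Psi'(\xi_1)>0$. So the set $I=\{\xi:\Psi(\xi)>q\xi_1^2\}$ is nonempty. Every $\xi\in I$ has $0<y(\xi)<\xi$, hence $u(\xi)>0$, and so satisfies \eqref{upper} up to $o(n^2)$. By \eqref{hyp}, $\Psi(x_0)\ge\Psi(\xi)$ for all $\xi\in I$. Thus $x_0\in I$, and \eqref{upper} at $x_0$ gives the equality.
\end{proof}

We now prove stability for cliques. Write $f=f_{K_{p+1}}$. Let $K=\{v_0,\dots,v_r\}$ be a clique in a $K_{p+1}$-free graph, and let $V_i(K)$ be the common neighborhood of $K-v_i$. These sets are disjoint and independent, and every pair inside one of them is $K_{p+1}$-saturating. For $1\le l\le r$, let $U_l(K)$ consist of the vertices whose non-neighbors in $K$ are exactly $v_0$ and $v_l$.

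\begin{lem}\label{stab}
Let $n=o(k^2)$. Let $G$ be a $K_{p+1}$-free graph on $n$ vertices containing $\Omega(n)$ disjoint copies of $K_p$, with
\[
e(G)=m+o(kn),\qquad e(G)-f(G)\ge m-g-o(k^2).
\]
Then $e(G)-f(G)=m-g+o(k^2)$. Moreover, there are numbers $a,b,c$ with $a+r(b+c)=n$ and
\begin{equation}\label{abc}
a=\Theta(n),\quad b-(r-1)c=\Theta(n),\quad b-a=\Theta(k),\quad c=\Theta(k),
\end{equation}
all four quantities being positive, and there are $\Omega(n)$ disjoint copies $K$ of $K_p$ which, suitably ordered, satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item The sets $V_0(K)$, $V_l(K)$, $U_l(K)$ $(l\ge1)$ have sizes $a$, $b$, $c$, respectively, up to $o(k)$.
\item Only $o(k^2)$ pairs between different sets $U_l(K)$ are non-edges. The union of these sets contains $o(k^2)$ saturating pairs and meets $o(kn)$ saturating pairs.
\item If $k=\Theta(n)$, then $G$ contains all but $o(n^2)$ edges of the template with these classes.
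\end{enumerate}
\end{lem}

\begin{proof}
Take a maximum family $\mathcal K$ of disjoint copies of $K_p$, chosen so that the set $R$ of uncovered vertices spans as many edges as possible. Let $T=V(G)\setminus R$, $t=|\mathcal K|=\Omega(n)$ and $N=|R|=xn$, and write $y=y(x)$. Since $R$ contains no $K_p$, we have $\beta:=\rho N^2/2-e(R)\ge0$. For distinct $K,L\in\mathcal K$ put
\[
\alpha_{KL}=pr-e(K,L),\quad S_K=\sum_i|V_i(K)\cap R|,\quad\gamma_K=(r-1)N+S_K-e(K,R).
\]
Then $\alpha_{KL}\ge0$, and $\gamma_K$ is at least the number of vertices of $R$ with fewer than $r-1$ neighbors in $K$. Let $\alpha$ be the sum of the $\alpha_{KL}$ over unordered pairs, and let $\gamma=\sum\gamma_K$. We have
\begin{equation}\label{edges}
e(G)=\frac{prt^2}2+(r-1)Nt+\frac{\rho N^2}2+\sum_KS_K-\alpha-\beta-\gamma.
\end{equation}
The first three terms add up to $rn^2/(2p)-kn/p-tyn$. Hence
\begin{equation}\label{avg}
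S:=\max_K(S_K-\gamma_K)\ge\frac1t\sum_K(S_K-\gamma_K)=yn+\frac{\alpha+\beta}t+o(k).
\end{equation}

A vertex outside $K$ with $r$ neighbors in $K$ forms a saturating pair with its non-neighbor in $K$. At least $p-\alpha_{KL}$ vertices of $L$ are of this kind. This exhibits at least $p\binom t2-\alpha+\sum S_K$ saturating pairs meeting $T$. Let $f_R$ count the saturating pairs of $G$ inside $R$. By \eqref{edges},
\begin{equation}\label{pack}
e(G)-f(G)\le\theta+\frac{qN^2}{2r}-\beta-\gamma-f_R+\frac n2.
\end{equation}

Let $K$ attain $S$. Choose a copy $K'$ of $K_p$ in $K\cup R$ with $|K'\cap R|$ maximum, and put $R'=(K\cup R)\setminus K'$. The choice of $\mathcal K$ gives $e(R')\le e(R)$, so $e(K',R')\ge e(K,R)$. Thus the sets $V_i(K')\cap R'$ have at least $S$ vertices in total. Some $v\in K'$ belongs to $K$, and the set corresponding to $v$ is empty. Indeed, a member in $R$ would contradict the choice of $K'$, and a member in $K$ would complete a $K_{p+1}$.

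We obtain disjoint sets $Y_1,\dots,Y_r\subseteq R$, with every pair inside a $Y_i$ saturating, whose union $Y$ has at least $S-p$ vertices. Therefore
\begin{equation}\label{fr}
f_R\ge\frac12\sum_i|Y_i|^2-\frac n2\ge\frac{(S-p)_+^2}{2r}-\frac n2.
\end{equation}

By \eqref{avg}--\eqref{fr}, Lemma \ref{opt} applies. It shows that $N$, $yn$ and $u(x)n$ have order $k$, and that \eqref{pack} and \eqref{fr} are tight up to $o(k^2)$. This proves the first assertion and gives
\[
\beta+\gamma=o(k^2),\quad\alpha=o(kn),\quad S=yn+o(k),\quad|Y_i|=yn/r+o(k).
\]
Also, all but $o(k^2)$ saturating pairs either lie inside a $Y_i$ or were exhibited above. Put $a=t$, $b=t+yn/r$ and $c=u(x)n/r$. By \eqref{ident} and $k\le n/(2r)$ we have $rb\ge\rho(n-a/2)$. Hence $b-(r-1)c=rb-\rho(n-a)\ge\rho a/2$, and \eqref{abc} follows.

By averaging, all but $o(n)$ cliques $K\in\mathcal K$ satisfy
\[
\gamma_K=o(k),\qquad S_K=yn+o(k),\qquad\sum_L\alpha_{KL}=o(k).
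\]
Call these \emph{typical}. By Lemma \ref{classic}, $G[R]$ differs in $o(k^2)$ pairs from a Tur\'an graph with parts $R_1,\dots,R_r$.

Fix a typical $K$ for each $n$ and put $X_i=V_i(K)\cap R$. As this choice is arbitrary, the estimates below are uniform over typical cliques. We may assume that each set considered is either \emph{small}, of size $o(k)$, or \emph{large}, of size $\Omega(k)$. In the rest of the proof, inclusions and equalities of sets are meant up to small sets.

An independent subset of $R$ lies in one $R_l$. A subset of $R$ all of whose pairs are saturating lies in one $Y_i$. Comparing sizes gives $\bigcup X_i=Y$, so at least $r$ of the sets $X_i$ are large. We claim the following.

\begin{itemize}
\item[($*$)] If a large set $W\subseteq R_l\setminus Y$ is complete to $K-v_i-v_j$, then $X_i,X_j\subseteq R_l$.
\end{itemize}
Otherwise $X_i$, say, is large and lies in another part. Some $z\in X_i$ is then adjacent to almost all of $W$. Since $z$ and $K-v_i-v_j$ form a $K_r$, all pairs in $N(z)\cap W$ are saturating. This is impossible, and ($*$) follows.

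As $\gamma_K=o(k)$, almost every vertex of $R\setminus Y$ has exactly two non-neighbors in $K$. If some $R_l\cap Y$ were small, ($*$) would make two of the $X_i$ small. So we may number the sets so that $Y_l\subseteq R_l$ for all $l$.

Suppose that all $X_i$ are large, say $X_0\cup X_1=Y_1$ and $X_l=Y_l$ for $l\ge2$. Then $v_0$ forms a $K_p$ with vertices from $X_1,X_2,\dots,X_r$, and $v_1$ forms a disjoint $K_p$ with vertices from $X_0,X_2,\dots,X_r$. This contradicts the maximality of $\mathcal K$. Hence we can order $K$ so that $X_0$ is small and $X_l=Y_l$ for $l\ge1$. By ($*$), $U_l(K)\cap R=R_l\setminus Y_l$.

All but $o(k)$ cliques $L\in\mathcal K$ have $\alpha_{KL}=0$, and each such $L$ has exactly one vertex in each $V_i(K)$. This proves (a) and shows that $U_l(K)=R_l\setminus Y_l$. Among the exhibited pairs, each typical clique contributes $o(k)$ that meet $R\setminus Y$, and the other cliques contribute $o(nN)$ in total. This proves (b).

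Finally let $k=\Theta(n)$. We already have almost all template edges inside $R$. The same holds inside $T$, because the $V_i(K)$ are independent and $\alpha=o(n^2)$. Let $L=\{w_0,\dots,w_r\}$ be typical, ordered as above, with $\alpha_{KL}=0$. Then $w_0$ is adjacent to almost all of $Y$, and $w_l$ to almost all of $R\setminus R_l$. The vertex of $L$ in $V_l(K)$ has no neighbor in $X_l$, so it is $w_l$ for each $l\ge1$. Thus almost all template edges between $T$ and $R$ are present, proving (c).
\end{proof}

\section{Proof of Theorem \ref{main}}

Take a proper $r$-coloring of $H-e_1-e_2$. Since $\chi(H)=r+2$, the edges $e_1$ and $e_2$ lie inside two different color classes. Hence we have the following.
\begin{itemize}
\item[(E)] The graph obtained from $K_r(h)$ by adding an edge inside each of two classes contains $H$. In particular, so do $K_2\vee K_r(h)$ and $K_1\vee K_p(h)$.
\end{itemize}

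Lemma \ref{temp} gives the upper bounds in (i) and (ii), and $g_r(n,m)=0$ for $m\le t_r(n)$. Consider a sequence of $H$-free graphs $G$ with $n$ vertices, $t_r(n)<m\le t_p(n)$ edges and $f_H(G)\le g$. Since $t_p(n)-m=kn/p+O(1)$, parts (i) and (ii) follow from two statements:
\[
f_H(G)\ge g-O(n)\ \text{ if }k=O(\sqrt n),\qquad f_H(G)\ge g\ \text{ for large $n$ if }n=o(k^2).
\]
In $G$, saturating will mean $H$-saturating.

\begin{clm}\label{structure}
If $k=O(\sqrt n)$, then $f_H(G)\ge g-O(n)$. If $n=o(k^2)$, then there are $a,b,c$ as in Lemma \ref{stab} and disjoint sets $V_0,\dots,V_r,U_1,\dots,U_r$ with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item The sets $V_0$, $V_l$, $U_l$ $(l\ge1)$ have sizes $a$, $b$, $c$, respectively, up to $o(k)$.
\item Each vertex of these sets is adjacent in $G$ to all but $o(k)$ of its template neighbors.
\item The set $U=\bigcup U_l$ contains $o(k^2)$ saturating pairs, and each of its vertices lies in $o(n)$ saturating pairs.
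\end{enumerate}
\end{clm}

\begin{proof}
For the second assertion it suffices to find sets satisfying (P1) such that $o(k^2)$ template edges are missing, $U$ contains $o(k^2)$ saturating pairs, and $U$ meets $o(kn)$ saturating pairs. Discarding $o(k)$ vertices then gives (P2) and (P3).

\medskip
{\bf Case 1} $k=\Theta(n)$.

Apply Lemma \ref{clean} to $G$ with one label. By (E), $J$ is $K_{p+1}$-free, and every $K_{p+1}$-saturating pair of $J$ outside $P$ is saturating in $G$.

Suppose that $J$ has only $o(n)$ disjoint copies of $K_p$. By Lemma \ref{classic}, $m=t_r(n)+o(n^2)$, and deleting $o(n^2)$ edges makes $G$ $r$-partite. Since $H$ satisfies (A), Lemma \ref{near} gives $f_H(G)\ge(\rho^2/r-o(1))n^2/2$. However, the choice $a=\lfloor\varepsilon n\rfloor$, $s=\rho(1-\varepsilon/2)n+o(n)$ shows that
\[
g\le\left(\varepsilon^2+\frac{\rho^2}r\Bigl(1-\frac\varepsilon2\Bigr)^2+o(1)\right)\frac{n^2}2.
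\]
For small fixed $\varepsilon>0$ this contradicts $f_H(G)\le g$.

So Lemma \ref{stab} applies to $J$. It gives $f(J)=g+o(n^2)\ge f_H(G)-o(n^2)$. Hence the sets of saturating pairs of $J$ and of $G$ differ in $o(n^2)$ pairs, and (a)--(c) provide the required sets.

\medskip
{\bf Case 2} $k=o(n)$.

Put $\varepsilon=1/(100p^2h)$. By Lemma \ref{classic}, $G$ differs in $o(n^2)$ pairs from a Tur\'an graph with parts $P_0,\dots,P_r$. By (E), every vertex has $o(n)$ neighbors in some $P_i$. Let $V_i$ consist of all vertices with at most $\varepsilon n$ non-neighbors outside $P_i$. These sets are disjoint, and $V_i$ differs from $P_i$ in $o(n)$ vertices. Any two vertices of $V_i$ have a $K_r(h)$ in their common neighborhood, so they form a saturating non-edge.

Put $V=\bigcup V_i$ and $U^*=V(G)\setminus V$. Every vertex of $U^*$ has degree at most $(r/p-\varepsilon+o(1))n$. Since $|U^*|=o(n)$ and $G[V]$ is $p$-partite, counting edges gives $|U^*|=O(k)$.

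For $z\in U^*$, let $\lambda(z)$ be its number of neighbors in $V$ minus its number of saturating partners in $V$. Let
\[
B=\{z\in U^*:\lambda(z)<(q-\varepsilon/4)n\}.
\]
Consider $z\in U^*\setminus B$, with $o(n)$ neighbors in $V_0$, say. If $z$ had $\varepsilon n/4$ neighbors in every other $V_i$, then by (E) it would form a saturating pair with almost every vertex of $V_0$. This would give $\lambda(z)\le(q-\varepsilon+o(1))n$. So $z$ has fewer than $\varepsilon n/4$ neighbors in $V_1$, say. As $z\notin B$, it has at most $\varepsilon n$ non-neighbors in $V_2\cup\dots\cup V_r$, and at most $\varepsilon n$ saturating partners in $V$.

In fact $z$ has no neighbor in $V_0\cup V_1$. Suppose that $z'\in V_1$ is one; the other case is symmetric. For any $w\in V_0\cap N(z')$, choose a common neighbor $z''\in V_2$ of $z,z',w$. Greedily build a $K_r(h)$ with classes in $V_0\cup\{z\}$, $V_2\cup\{z'\}$, $V_3,\dots,V_r$ that contains $z,w,z',z''$. By (E), $zw$ is saturating. This gives $z$ more than $\varepsilon n$ partners, a contradiction.

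Label each $z\in U^*\setminus B$ by the pair $\{i,j\}$ for which it has no neighbor in $V_i\cup V_j$. Label the vertices of $B$ by $\{0,1\}$. For $z$ with label $\{i,j\}$, put $n(z)=|V|-|V_i|-|V_j|$. For $z\in B$ we have $n(z)-\lambda(z)\ge\varepsilon n/5$. For $z\notin B$, this difference counts the non-neighbors of $z$ in $V\setminus(V_i\cup V_j)$ plus its saturating partners in $V$.

Let $\Delta$ be $\sum_{z\in U^*}(n(z)-\lambda(z))$ plus the number of non-edges between different sets $V_i$. Let $f^*$ count the saturating pairs inside $U^*$. Then
\begin{equation}\label{top}
m-f_H(G)\le\Gamma+e(U^*)-f^*-\Delta,
\end{equation}
where
\[
\Gamma=\sum_{i<j}|V_i||V_j|-\sum_i\binom{|V_i|}2+\sum_{z\in U^*}n(z).
\]
Writing $|V_i|=|V|/p+\zeta_i$, we obtain
\[
\Gamma\le\theta+\frac n2-\sum_i\zeta_i^2+2|U^*|\max_i|\zeta_i|\le\theta+O(k^2+n).
\]
By \eqref{top} and Lemma \ref{opt}, $g-f_H(G)+\Delta=O(k^2+n)$. This proves the first assertion of the claim. From now on let $n=o(k^2)$. Then $\Delta=O(k^2)$ and $|B|=O(k^2/n)=o(k)$.

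Apply Lemma \ref{clean} to the labeled graph $G[U^*\setminus B]$, obtaining $J$ and $P$. Form $G'$ on $V(G)$ from $J$ and the complete $p$-partite graph on $V_0,\dots,V_r$, by joining each $z\in U^*$ to all $V_i$ with $i$ outside its label. Then $e(G')=m+O(k^2)=m+o(kn)$. Any copy of $K_{|Q|}(h)$ supplied by Lemma \ref{clean} extends greedily in $G$ into all sets $V_i$ that are complete to $Q$ in $G'$. Since a vertex of $U^*$ is joined to only $r-1$ of the $V_i$, this and (E) have three consequences.
\begin{itemize}
\item $G'$ is $K_{p+1}$-free, as otherwise $K_{p+1}(h)\subseteq G$.
\item A $K_{p+1}$-saturating pair of $G'$ inside $U^*$ is saturating in $G$, unless it belongs to $P$.
\item No pair $zw$ with $z\in U^*$ and $w\in V_i$ is $K_{p+1}$-saturating in $G'$.
\end{itemize}
For the last one, take a $K_r$ in the common neighborhood of $z$ and $w$, and let $Q$ be its nonempty part in $U^*$. Then $z\notin B$, and $N_G(z)$ contains a corresponding $K_{|Q|}(h)$. At least $n/(2p)$ vertices $w'\in V_i$ are complete to this copy in $G$. For each of them the copy extends to a $K_r(h)$ in $N_G(z)\cap N_G(w')$. So $z$ has more than $\varepsilon n$ saturating partners, a contradiction.

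Let $\nu$ count the saturating pairs of $G$ inside $U^*$ that are not $K_{p+1}$-saturating in $G'$. By \eqref{top},
\[
e(G')-f(G')\ge m-g+\Delta+\nu-o(k^2).
\]
Lemma \ref{stab} applies to $G'$ and gives $\Delta+\nu=o(k^2)$. One of the cliques $K$ in that lemma avoids $U^*$. After renumbering, $V_i(K)=V_i$, and $U_l(K)$ is the set of vertices with label $\{0,l\}$. By (a), (b) and $\Delta+\nu=o(k^2)$, the sets $V_i$ and $U_l=U_l(K)\setminus B$ are as required.
\end{proof}

Assume now that $n=o(k^2)$. We shall find a template $M$ with $e(M)\ge e(G)$ and $\varphi(M)\le f_H(G)$. Call the sets in Claim \ref{structure} \emph{classes} and their vertices \emph{ordinary}. The set $Z$ of the other vertices has size $o(k)$. Up to $o(k)$, the template degrees in $V_0$, $U_l$ and $V_l$ $(l\ge1)$ are
\[
d_0=rb,\qquad d_U=(r-1)(b+c),\qquad d_V=d_U+a.
\]
By \eqref{abc}, we can fix a constant $\eta>0$ with
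\begin{equation}\label{eta}
10p\eta k<\min\{a,\ b-a,\ c,\ d_0-d_U\}.
\end{equation}

For a vertex set $Q$, let $d(Q)$ be the sum of its degrees in $G$, and let $\sigma(Q)$ be the sum over $z\in Q$ of the number of saturating partners of $z$. Call $Q\subseteq Z$ \emph{wasteful} if it satisfies one row of the following table.
\[
\begin{array}{c|c|l|l|l}
&|Q|&d(Q)\text{ at most}&\sigma(Q)\text{ at least}&\text{destination}\\\hline
\text{(W1)}&1&d_U-\eta k&0&U_1\\
\text{(W2)}&1&d_0-\eta k&a+\eta k&V_0\\
\text{(W3)}&2&d_0+d_U-\eta k&a+\eta k&V_0,\ U_1\\
\text{(W4)}&2&d_0+d_V-\eta k&a+b+\eta k&V_0,\ V_1
\end{array}
\]
Let $W$ be the union of a maximal family of disjoint wasteful sets. Then $Z\setminus W$ has no wasteful subset. We say that a vertex \emph{sees} a class if it has at least $\eta k$ neighbors in it. By (P2), any subsets of size $\Omega(k)$ in pairwise joined classes contain a complete multipartite graph with $h$ vertices in each subset, and it can be chosen greedily.

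\begin{clm}\label{types}
For every $z\in Z\setminus W$ there is a class $X$ such that $z$ sees only classes joined to $X$ in the template and, if $X=V_i$, then $z$ sees every $V_j$ with $j\ne i$.
\end{clm}

\begin{proof}
Suppose first that $z$ sees $V_l$ or $U_l$ for every $l\ge1$. If $z$ sees some $U_l$, then any $w,w'\in N(z)\cap U_l$ lie in one class of a $K_r(h)$ in $N(z)$. Placing $z$ in another class and applying (E) shows that $ww'$ is saturating. This contradicts (P3). So $z$ sees $V_1,\dots,V_r$ and no $U_l$. By (E) it does not see $V_0$, and we take $X=V_0$.

Otherwise $z$ sees neither $V_l$ nor $U_l$ for some $l\ge1$. It sees every $V_j$ with $j\notin\{0,l\}$, since otherwise $d(z)\le d_U-(b-a)+4\eta k$ and (W1) holds. Take $X=V_l$ if $z$ sees $V_0$, and $X=U_l$ if it does not.
\end{proof}

Call this class the \emph{type} of $z$. The type of an ordinary vertex is its own class. The types define a template $M_1$ on $V(G)\setminus W$. Let $\mu(z)$ count the ordinary vertices adjacent to $z$ in $M_1$ but not in $G$. Call an edge of $G-W$ \emph{extra} if it is not in $M_1$. Each class is unjoined to at most $p$ classes, itself included. So every $z\in Z\setminus W$ lies in at most $2p\eta k$ extra edges, and
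\begin{equation}\label{deg}
d(z)\le d_*-\mu(z)+2p\eta k,
\end{equation}
where $d_*\in\{d_0,d_U,d_V\}$ corresponds to the type of $z$.

\begin{clm}\label{edgeclaim}
$e(G-W)\le e(M_1)$.
\end{clm}

\begin{proof}
A vertex with $\mu(z)\ge2p\eta k$ belongs to $Z$. Its missing edges to ordinary vertices are at least as numerous as its extra edges, and no such missing edge is counted for two vertices. It therefore suffices to exclude an extra edge $zz'$ with $\mu(z),\mu(z')<2p\eta k$. There are three possibilities.

If both ends have type $V_0$, their common neighborhood contains a $K_r(h)$, contradicting (E).

Suppose that both types belong to $\{V_l,U_l\}$ for some $l\ge1$, and choose $j\notin\{0,l\}$. The vertices $z,z'$ have at least $c/2$ common neighbors in $U_j$. For any two of them, $w$ and $w'$, there is a $K_r(h)$ with $z,z'$ in one class and $w,w'$ in another. So $ww'$ is saturating, contradicting (P3).

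Finally, suppose that $z$ has type $U_l$ and $z'$ has type $V_0$, and choose $j\notin\{0,l\}$. For $w\in V_l\cap N(z')$, take a common neighbor $z''\in V_j$ of $z,z',w$. Using $V_1,\dots,V_r$, build a $K_r(h)$ with $z,w$ in one class and $z',z''$ in another. By (E), $zw$ is saturating. Hence $\sigma(z)\ge b-3p\eta k\ge a+\eta k$, and $z\in Z$ by (P3). Now \eqref{deg} and \eqref{eta} show that $\{z\}$ satisfies (W2), a contradiction.
\end{proof}

\begin{clm}\label{satclaim}
Any two vertices $z,z'\notin W$ of the same type $V_i$ form a saturating pair of $G$.
\end{clm}

\begin{proof}
By (E), this holds if they have at least $\eta k/2$ common neighbors in each $V_j$ with $j\ne i$. By Claim \ref{types} and (P2), it thus holds whenever one of them is ordinary. In a counterexample we therefore have $z,z'\in Z$ and $\sigma(z),\sigma(z')\ge|V_i|$. Moreover, $\mu(z)+\mu(z')\ge|V_j|-\eta k$ for some $j\ne i$.

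If $i=0$, then $\sigma(z)+\sigma(z')\ge2a-o(k)$, and \eqref{deg} gives
\[
d(z)+d(z')\le2d_0-b+5p\eta k=d_0+d_U-(r-1)c+5p\eta k.
\]
If $i\ge1$, then $\sigma(z)+\sigma(z')\ge2b-o(k)$, and
\[
d(z)+d(z')\le2d_V-a+5p\eta k=d_V+d_U+5p\eta k.
\]
By \eqref{eta}, the pair satisfies (W3) in the first case and (W4) in the second, a contradiction.
\end{proof}

Obtain $M$ from $M_1$ by adding each chosen wasteful set to its destination classes, one vertex to each. Recall that $|W|=o(k)$. By the bound on $d(Q)$, each chosen set $Q$ sends at least $d(Q)$ edges of $M$ to $V(G)\setminus W$. With Claim \ref{edgeclaim}, this gives $e(M)\ge e(G)$.

A vertex added to $U_1$ does not change $\varphi$. A vertex added to $V_0$ or $V_1$ raises it by $a+o(k)$ or $b+o(k)$, respectively. By the bound on $\sigma(Q)$, the increase caused by $Q$ is at most the number of saturating pairs of $G$ between $Q$ and $V(G)\setminus W$. With Claim \ref{satclaim}, this gives $\varphi(M)\le f_H(G)$. Lemma \ref{temp} now yields $f_H(G)\ge g$, which proves (i) and (ii).

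\medskip
It remains to prove (iii). Let $\ell=2\lfloor\varepsilon\sqrt n\rfloor$ for a small constant $\varepsilon>0$. Choose sets $V_0,\dots,V_r$ of total size $n-\ell$ so that the numbers $|V_0|+\ell$, $|V_1|+\ell$, $|V_2|,\dots,|V_r|$ differ by at most one. Take the disjoint union of $K_{\ell/2,\ell/2}$ and the complete bipartite graph on $V_0,V_1$. Let $G_0$ be its join with the complete multipartite graph on $V_2,\dots,V_r$.

The graph $G_0$ is $p$-colorable, and it remains so when an edge is added between the two bipartite pieces. Hence
\[
f_H(G_0)\le\sum_i\binom{|V_i|}2+2\binom{\ell/2}2=\bar t_p(n-\ell)+O(\ell^2).
\]
Its number of edges is
\[
m=\frac{n^2}2-\frac{(n+\ell)^2}{2p}+\frac{3\ell^2}4+O(1)=t_p(n)-\Theta(n^{3/2}).
\]
If $a+s\le n-\ell$, then maximizing over real $a$ gives
\[
t_r(n-a)+as\le\frac{\rho(n-a)^2}2+a(n-a-\ell)\le\frac{n^2}2-\frac{(n+\ell)^2}{2p}+\frac{\ell^2}2<m.
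\]
So every feasible pair has $a+s>n-\ell$, and
\[
g_r(n,m)\ge\bar t_p(n-\ell+1)\ge\bar t_p(n-\ell)+\frac{n-\ell}p-1.
\]
For small $\varepsilon$ this exceeds $f_H(G_0)$ by at least $n/(2p)$. This completes the proof of Theorem \ref{main}.\qed

\section{Proofs of Corollary \ref{cor} and Theorem \ref{low}}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $\Lambda=(r-1)a+2rs-2(r-1)n$, $j=n\bmod r$ and $j'=(n-a)\bmod r$. By \eqref{tur}, the condition $t_r(n-a)+as>t_r(n)$ reads
\[
a\Lambda>j'(r-j')-j(r-j).
\]
If $\Lambda=0$, then $n-a\equiv-n\pmod r$ and the right-hand side vanishes. So for $a>r^2$ the condition is equivalent to $\Lambda>0$. This in turn is equivalent to $\Lambda\ge\omega$, because $\omega=\gcd(r-1,2r)$.

The objective equals $(a-\frac12)^2/2+(s-\frac r2)^2/(2r)+O(1)$. Put $D=4r^3+(r-1)^2$. On the real half-plane $\Lambda\ge\omega$, this quadratic has minimum
\[
\frac1{2D}\left(2(r-1)n+\omega-\frac{r-1}2-r^2\right)^2,
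\]
attained at $a=2(r-1)^2n/D+O(1)$, $s=4r^2(r-1)n/D+O(1)$. The line $\Lambda=\omega$ has an integer point within distance $O(1)$ of this point, and moving to it changes the value by $O(1)$. Thus all integer minimizers lie within $O(1)$ of the real one, and they satisfy $a>r^2$ and $a+s<n$.

Finally, a feasible pair for $g_r(n,t_r(n)+1)$ with $a\le r^2$ has $s\ge\rho n-O(1)$. It is not optimal, since $\rho^2/(2r)>2(r-1)^2/D$. Both formulas now follow from Theorem \ref{main}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
As in \cite{CH}, add an edge $e$ to $T_r(n)$. The resulting graph is $H$-free, and a copy of $H$ created by a further edge $e'$ must use both $e$ and $e'$. Apart from the $O(n)$ pairs meeting $e$, a saturating pair in the part containing $e$ requires (S), and one in another part requires (D). This gives the upper bound when (A) fails.

If (A) holds, join a new vertex $z$ to $\lfloor\rho n\rfloor+1$ vertices of $T_r(n-1)$, spread evenly over the parts. This graph has $t_r(n)+1$ edges. By (A), it is $H$-free and no pair containing $z$ is saturating. A copy of $H$ created by any other pair must use $z$, so by (A) that pair lies in $N(z)$. There are $\rho^2n^2/(2r)+O(n)$ such non-edges.

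For the lower bound, let $G$ be $H$-free with $t_r(n)+1$ edges, and fix a small $\varepsilon>0$. Repeatedly delete vertices of degree below $(\rho-\varepsilon)n'$, where $n'$ is the current order. Each deletion raises the excess over $t_r(n')$ by at least $\varepsilon n'-1$. By Lemma \ref{classic}, the number $j$ of deletions is $o(n)$. By the same lemma, a maximum $r$-cut of the remaining graph has parts of size $n/r+o(n)$ and $o(n^2)$ missing crossing pairs.

A vertex with $\varepsilon n$ neighbors in its own part has that many in every part, so its neighborhood contains $\Omega(n^{rh})$ copies of $K_r(h)$. Since $H\subseteq K_{r+1}(h)$, each copy has fewer than $h$ common neighbors. Hence there are $O(1)$ such vertices.

Every other vertex lies in at most $3\varepsilon n$ missing crossing pairs. A $K_{h,h}$ on these vertices inside one part would therefore extend to a $K_{r+1}(h)$. By Lemma \ref{classic}, the parts contain $O(n^{2-1/h})$ edges in total. This also bounds the excess, so $jn=O(n^{2-1/h})$. Thus deleting $O(n^{2-1/h})$ edges makes $G$ $r$-partite, and Lemma \ref{near} finishes the proof.
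\end{proof}

\section{Concluding remarks}

We have not determined $f_H(n,m)$ exactly when $t_{r+1}(n)-m=O(n^{3/2})$. In that window Theorem \ref{main} gives the value up to $O(n)$, and part (iii) shows that an exact formula must differ from $g_r$.

The exact value in Theorem \ref{low} also remains open, and its error term cannot be $O(n)$ in general. Obtain $H$ from $K_{4,4}$ by adding an edge inside each class and deleting one edge joining these two. Then $\chi(H)=3$, $H$ is doubly edge-$2$-critical, (D) holds and (A) fails. Deleting any independent set from $H$ leaves a vertex of degree at least three. So (S) fails and $c_H=1/8$.

Take a complete bipartite graph whose larger part has $\lfloor n/2+\sqrt n/4\rfloor$ vertices, and add a maximum matching to that part. This graph has more than $t_2(n)$ edges. By the degree property of $H$, it is $H$-free and no pair in the larger part is saturating. Hence $f_H(n,t_2(n)+1)\le n^2/8-\Omega(n^{3/2})$.

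\section{Declaration of AI use}
This paper was written by an AI system. Its proofs have not been independently refereed.

\end{document}
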